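\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\pp}{\mathfrak p}
\newcommand{\frakG}{\mathfrak G}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}

\begin{document}

\title[The forbidden gap theorem without contours]{A short proof of the forbidden gap theorem\\ without contours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\footnotesize\textbf{Abstract:}
Biskup and Koteck\'y showed that, in a reflection-positive spin system whose bad blocks have small chessboard weight, each shift-ergodic Gibbs state is dominated by a single type of good block. We give a short proof of this theorem. Jensen's inequality carries the chessboard estimate from the torus to all periodic Gibbs states, and a block-spin map that halves the weight of bad blocks replaces the Peierls argument. The constants are explicit: if the bad event has weight $\pp\le9^{-d}$, then one good type has density at least $1-2\pp$. We also identify a symmetry convention that the original statement needs, and treat events that lack this symmetry.
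\end{quote}

\section{Introduction}
\noindent
Many proofs of phase coexistence start from a list of ``good'' patterns, chosen so that neighboring blocks of spins cannot carry different ones. Chessboard estimates \cite{FL,FILS} show that blocks carrying none of the patterns are rare, and a Peierls argument then yields long-range order. Since the estimates live on a torus, this reasoning by itself describes only limits of torus measures. The \emph{forbidden gap theorem} of Biskup and Koteck\'y \cite[Theorem~2.5]{BK} extends the description to all shift-ergodic Gibbs states: in each of them, one pattern has density close to one. For models outside the reach of Pirogov-Sinai theory, this is a partial substitute for completeness of the phase diagram \cite{Z}.

The proof in \cite{BK} is a large-deviation argument by contradiction on three length scales. It involves two applications of the ergodic theorem, a multivariate Chebyshev bound, a sum over separating surfaces, and chessboard estimates for two block sizes. The simplest route known to us is due to Hadas and Peled \cite[Proposition~3.8]{HP}. They showed that the chessboard estimate holds in every periodic Gibbs state, so that a Peierls argument can be run directly in infinite volume. (They work with hard squares and note that the method applies to other models; see \cite{He} for an adaptation.) This route has two parts. The passage to infinite volume combines a bound for a single observable with a recursive chessboard estimate relating two block sizes. The Peierls argument needs the connectivity of boundaries of lattice sets (see, e.g., \cite{T}) and a count of contours.

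We keep the division into two parts and simplify both. The passage to infinite volume becomes one chain of inequalities, \eqref{E:Jensen} below, which uses a single block size and no ergodicity. The Peierls argument is replaced by a short induction. Group the blocks into cells of side three, and call a cell bad if it contains at least two bad blocks. Every other cell has a well-defined type, and the cells satisfy the same hypotheses as the blocks, with the weight of badness halved. The only geometry involved is that of one cell and of two adjacent cells. Apart from the chessboard estimate on the torus and the ergodic theorem, the proof of the main theorem is self-contained.

Several of the ideas have precedents. The comparison with the torus in Lemma~\ref{L:compare} is standard and appears as \cite[Lemma~3.4]{BK}. Lemma~\ref{L:infinite} is the Hadas-Peled estimate, stated for events in the present class of models. Our proof of it is a finite-volume form of the classical fact that invariant Gibbs states are tangent to the pressure \cite[Chapter~16]{G}. Cells with at most one defect among nine sites were used by Chayes, Chayes and Durrett \cite{CCD} in fractal percolation, and the same ``two faults'' recursion underlies threshold theorems for fault-tolerant computation, e.g., \cite{AB}. What we add is the use of these devices to remove the large-deviation and contour arguments from the forbidden gap theorem.

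Sect.~\ref{sec2} describes the setting and states the results, and Sect.~\ref{sec3} proves them. Sect.~\ref{sec4} gives two examples, the second of which shows why the statement in \cite{BK} has to be read with a symmetry convention.

\section{Main result}
\label{sec2}

\subsection{Models of interest}
We use the setting of \cite{BK}. The spins take values in a compact metric space $\Omega_0$ with an \emph{a priori} probability measure $\nu_0$. The shifts act on $\Omega=\Omega_0^{\Z^d}$ by $(\tau_xs)_y=s_{x+y}$, and $\mathscr F_\Lambda$ is the $\sigma$-algebra generated by the spins in $\Lambda$. The interaction consists of $\mathscr F_A$-measurable functions $\Phi_A$, indexed by finite sets $A\subset\Z^d$, such that
\begin{equation}
\label{E:norm}
\Phi_{A+x}=\Phi_A\circ\tau_x
\qquad\text{and}\qquad
\sum_{A\ni0}\|\Phi_A\|_\infty<\infty.
\end{equation}
For finite $\Lambda$, put $H_\Lambda=\sum_{A\cap\Lambda\ne\emptyset}\Phi_A$. A probability measure $\mu$ on $\Omega$ belongs to the set $\frakG_\beta$ of Gibbs states at inverse temperature $\beta\ge0$ if, for each finite $\Lambda$, the conditional law of the spins in $\Lambda$ given all the others has $\nu_0^{\otimes\Lambda}$-density proportional to $\e^{-\beta H_\Lambda}$. We call $\mu$ \emph{$n$-shift invariant} (or \emph{ergodic}) if it is invariant (or invariant and ergodic) under $(\tau_{nx})_{x\in\Z^d}$.

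\subsection{Chessboard estimates}
Let $V_L=\{0,\dots,L-1\}^d$, and identify this cube with the torus $\T_L$. The torus measure $\PP_{L,\beta}$, with expectation $\E_{L,\beta}$, has $\nu_0^{\otimes V_L}$-density proportional to $\e^{-\beta H_L}$, where
\begin{equation}
\label{E:HL}
H_L(s)=\sum_{A\cap V_L\ne\emptyset}w_A\,\Phi_A(\bar s),
\qquad w_A=\frac{|A\cap V_L|}{|A|},
\end{equation}
and $\bar s$ is the periodic extension of $s$. The weights make $\PP_{L,\beta}$ translation invariant. (The formula in \cite{BK} has $w_A=1$. This makes no difference below, except in \eqref{E:sym}, which is trivial for symmetric events.)

Let $L$ be even, and let $\theta_P$ be the reflection in a plane of sites $P$ that halves the torus, possibly combined with an involution of $\Omega_0$. The torus measure is \emph{reflection positive} if, for each such $P$, the form $\E_{L,\beta}(X\cdot Y\circ\theta_P)$ is symmetric and positive semidefinite on bounded functions of the spins in one half of the torus.

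Fix an integer $B\ge1$. A \emph{$B$-block event} is an event $\cA$ determined by the spins in $\Lambda_B=\{0,\dots,B\}^d$. For $x\in\Z^d$, let $\sigma_x\cA$ be the $B$-block event obtained by reflecting $\cA$ in the midplanes of $\Lambda_B$, in those directions in which $x$ is odd. Thus $\sigma_x\sigma_y=\sigma_{x+y}$. Put $\theta_x(\cA)=\tau_{Bx}^{-1}(\sigma_x\cA)$. From now on $L/B$ runs through $2,4,8,\dots$, and we set
\begin{equation}
\pp_{L,\beta}(\cA)=\PP_{L,\beta}\Bigl(\,\bigcap_{x\in\T_{L/B}}\theta_x(\cA)\Bigr)^{(B/L)^d},
\qquad
\pp_\beta(\cA)=\liminf_{L\to\infty}\pp_{L,\beta}(\cA).
\end{equation}
In \cite{BK} the last quantity is defined as a limit; we do not need its existence. We use reflection positivity only through the following classical result \cite{FL,FILS}; see also \cite[Theorem~5.8]{B}.

\begin{theorem}[Chessboard estimate]
\label{T:chess}
If $\PP_{L,\beta}$ is reflection positive, then for all $B$-block events $\cA^1,\dots,\cA^n$ and all distinct $x_1,\dots,x_n\in\T_{L/B}$,
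\[
\PP_{L,\beta}\Bigl(\,\bigcap_{j=1}^n\theta_{x_j}(\cA^j)\Bigr)\le\prod_{j=1}^n\pp_{L,\beta}(\cA^j).
\]
\end{theorem}

There are two natural ways to place a copy $\cA_x$ of $\cA$ on the block $\Lambda_B+Bx$, each with its own period $m$:
\begin{enumerate}
\item[(T)] by translation: $\cA_x=\tau_{Bx}^{-1}(\cA)$ and $m=1$;
\item[(R)] by reflection: $\cA_x=\theta_x(\cA)$ and $m=2$.
\end{enumerate}
They give the same events when $\cA$ is \emph{symmetric}, i.e., when $\sigma_x\cA=\cA$ for all $x$. With either placement, $\cA_0=\cA$ and $\cA_{x+z}=\tau_{Bz}^{-1}(\cA_x)$ for $z\in m\Z^d$. Moreover, under reflection positivity,
\begin{equation}
\label{E:chess}
\PP_{L,\beta}\Bigl(\,\bigcap_{x\in S}\cA_x\Bigr)\le\pp_{L,\beta}(\cA)^{|S|},
\qquad S\subset\T_{L/B}.
\end{equation}
For (R) this is a case of Theorem~\ref{T:chess}. For (T), write $\cA_x=\theta_x(\sigma_x\cA)$ and use
\begin{equation}
\label{E:sym}
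\pp_{L,\beta}(\sigma_x\cA)=\pp_{L,\beta}(\cA),
\end{equation}
which holds because $\bigcap_y\theta_y(\sigma_x\cA)$ is a translate of $\bigcap_y\theta_y(\cA)$.

\subsection{Main theorems}
Fix one of the two placements. If $\mu$ is $mB$-shift ergodic, then by the ergodic theorem the averages
\begin{equation}
R_N(\cA)=N^{-d}\sum_{x\in V_N}\1_\cA\circ\tau_{mBx}
\end{equation}
converge almost surely to the density $\rho_\mu(\cA)=\mu(\cA)$.

\begin{theorem}
\label{T:main}
Let $d\ge2$ and $\beta\ge0$, and assume that $\PP_{L,\beta}$ is reflection positive for all even $L$. Let $\GG^1,\dots,\GG^r$ be $B$-block events such that, whenever $i\ne j$,
\begin{enumerate}
\item[(1)] $\GG^i\cap\GG^j=\emptyset$;
\item[(2)] $\GG^i_x\cap\GG^j_y=\emptyset$ for all nearest neighbors $x,y$.
\end{enumerate}
Put $\BB=(\GG^1\cup\dots\cup\GG^r)^{\mathrm c}$. If $\pp_\beta(\BB)\le9^{-d}$, then every $mB$-shift ergodic $\mu\in\frakG_\beta$ satisfies
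\begin{equation}
\label{E:main}
\rho_\mu(\BB)\le\pp_\beta(\BB)
\qquad\text{and}\qquad
\max_i\rho_\mu(\GG^i)\ge1-2\pp_\beta(\BB).
\end{equation}
In particular, if $\epsilon>0$ and $\pp_\beta(\BB)<\delta:=\min\{\epsilon/2,9^{-d}\}$, then
\begin{equation}
\label{E:gap}
\rho_\mu(\BB)\in[0,\epsilon]
\qquad\text{and}\qquad
\rho_\mu(\GG^i)\in[0,\epsilon]\cup[1-\epsilon,1],\quad i=1,\dots,r,
\end{equation}
and for $\epsilon<1/2$ exactly one index $i$ has $\rho_\mu(\GG^i)\ge1-\epsilon$.
\end{theorem}

For symmetric good events, case (T) is Theorem~2.5 of \cite{BK}, with an explicit $\delta$ that depends only on $\epsilon$ and $d$. As printed, that theorem does not mention symmetry: it states hypothesis (2) as in case (R) and the conclusion as in case (T). Its proof identifies the two placements (see Lemmas~3.2 and~3.3 there), and without some such convention the statement is false, as Sect.~\ref{sec4.2} shows. For general events one can keep the printed conclusion and state (2) for translates, or keep the printed hypotheses and pass to $2B$-shift ergodic states. These are cases (T) and (R), and we prove both.

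The coexistence criterion of \cite[Corollary~2.6]{BK} holds with the same $\delta$.

\begin{corollary}
\label{C:coex}
Let $\epsilon\in(0,1/2)$ and $\beta_1<\beta_2$. Suppose that the hypotheses of Theorem~\ref{T:main} hold with $r=2$ and $\pp_\beta(\BB)<\delta$ for all $\beta\in[\beta_1,\beta_2]$. Suppose also that $\pp_{\beta_1}(\GG^2)<\delta$ and $\pp_{\beta_2}(\GG^1)<\delta$. Then for some $\beta_{\mathrm t}\in(\beta_1,\beta_2)$ there are distinct $mB$-shift ergodic states $\mu_1,\mu_2\in\frakG_{\beta_{\mathrm t}}$ with $\rho_{\mu_j}(\GG^j)\ge1-\epsilon$ for $j=1,2$.
\end{corollary}

\begin{remark}
The linear dependence of $\delta$ on small $\epsilon$ is optimal. Take $\Phi=0$, $B=2$ and $r=1$, and let $\BB$ depend only on the central spin of $\Lambda_2$. Then $\rho_\mu(\BB)=\pp_\beta(\BB)$, and this number can be given any value in $[0,1]$. So \eqref{E:gap} forces $\delta\le\epsilon$. In particular, the choice $\delta=c(d)\epsilon^{2/d}$ mentioned in \cite[Remark~2.7]{BK} is possible only for $d=2$.
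\end{remark}

\section{Proofs of main results}
\label{sec3}
\noindent
The first two lemmas show that, in a periodic Gibbs state, any $n$ given blocks are all bad with probability at most $\pp_\beta(\BB)^n$. The third turns this bound into long-range order.

\subsection{Technical lemmas}
We begin by comparing a Gibbs state with the torus measure.

\begin{lemma}
\label{L:compare}
There are numbers $b_L=o(L^d)$ such that $E_\mu F\le\e^{4\beta b_L}\,\E_{L,\beta}F$ for all $\mu\in\frakG_\beta$ and all $\mathscr F_{V_L}$-measurable $F\ge0$.
\end{lemma}

\begin{proof}
Let $b_L$ be the sum of $\|\Phi_A\|_\infty$ over the sets $A$ that meet both $V_L$ and its complement. By \eqref{E:norm} and dominated convergence,
\[
\frac{b_L}{L^d}\le\sum_{A\ni0}\|\Phi_A\|_\infty\,\frac{\#\{x\in V_L\colon A+x\not\subset V_L\}}{L^d}\underset{L\to\infty}\longrightarrow0.
\]
Whatever the spins outside $V_L$, both $H_{V_L}$ and $H_L$ are within $b_L$ of $\sum_{A\subset V_L}\Phi_A$. The ratio of their Boltzmann weights, and hence that of their partition functions, thus lies in $[\e^{-2\beta b_L},\e^{2\beta b_L}]$. So the conditional law under $\mu$ of the spins in $V_L$ is at most $\e^{4\beta b_L}\PP_{L,\beta}$. Now average over the outside spins.
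\end{proof}

Next we remove the factor $\e^{4\beta b_L}$ by spreading it over many copies of an event.

\begin{lemma}
\label{L:infinite}
Assume that the torus measures are reflection positive, and let $\mu\in\frakG_\beta$ be $mB$-shift invariant. For every $B$-block event $\cA$ and every finite nonempty $S\subset\Z^d$, the event $\cA_S=\bigcap_{x\in S}\cA_x$ satisfies
\[
\mu(\cA_S)\le\pp_\beta(\cA)^{|S|}.
\]
\end{lemma}

\begin{proof}
Fix a multiple $D$ of $m$ that exceeds the diameter of $S$. The sets $S+z$, $z\in D\Z^d$, are disjoint, and $\mu(\cA_{S+z})=\mu(\cA_S)$. Let $S_1,\dots,S_n$ be those among them whose blocks all lie in $V_L$, so that $n\sim(L/BD)^d$ as $L\to\infty$. Put $X=\sum_{j=1}^n\1_{\cA_{S_j}}$. For $u>0$,
\begin{equation}
\label{E:Jensen}
\begin{aligned}
(1+u)^{n\mu(\cA_S)}\le E_\mu\bigl[(1+u)^X\bigr]
&\le\e^{4\beta b_L}\,\E_{L,\beta}\prod_{j=1}^n\bigl(1+u\1_{\cA_{S_j}}\bigr)\\
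&\le\e^{4\beta b_L}\bigl(1+u\,\pp_{L,\beta}(\cA)^{|S|}\bigr)^n.
\end{aligned}
\end{equation}
The first step is Jensen's inequality and the second is Lemma~\ref{L:compare}. For the third, expand the product and apply \eqref{E:chess} to each term. Since $b_L/n\to0$, taking $n$-th roots and then the lower limit in $L$ gives
\[
(1+u)^{\mu(\cA_S)}\le1+u\,\pp_\beta(\cA)^{|S|}.
\]
The two sides agree at $u=0$, and comparing their derivatives there proves the claim.
\end{proof}

The last lemma makes no reference to Gibbs states. A random map $\ell\colon V_N\to\{0,1,\dots,r\}$, on a probability space with measure $P$, will be called a \emph{$p$-coloring} if
\begin{enumerate}
\item[(a)] nearest neighbors never carry different nonzero values;
\item[(b)] $P(\ell_x=0\text{ for all }x\in S)\le p^{|S|}$ for every nonempty $S\subset V_N$.
\end{enumerate}

\begin{lemma}
\label{L:block}
Let $d\ge2$, $k\ge0$ and $p\le9^{-d}$. For every $p$-coloring $\ell$ of $V_{3^k}$ there is a random variable $J\in\{1,\dots,r\}$ such that
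\[
P(\ell_x\ne J)\le2p\qquad\text{for all }x\in V_{3^k}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, for all $p$ at once. For $k=0$, take $J=\max\{\ell_0,1\}$. For $k\ge1$, split $V_{3^k}$ into the cells $C_y=3y+\{0,1,2\}^d$, $y\in V_{3^{k-1}}$. If $\ell$ has two or more zeros in $C_y$, put $\ell'_y=0$. Otherwise the nonzero sites of $C_y$ form a connected set, because for $d\ge2$ the grid $\{0,1,2\}^d$ stays connected when one vertex is deleted. By (a) these sites carry a common value, which we call $\ell'_y$.

We claim that $\ell'$ is a $(p/2)$-coloring. Two adjacent cells are joined by $3^{d-1}\ge3$ disjoint edges. If each of the two cells has at most one zero, then one of these edges has no zero endpoint, and so the cells receive the same value. This proves (a). If $\ell'$ vanishes on $S$, then each cell $C_y$ with $y\in S$ contains a pair of zeros of $\ell$. A union bound over the choices of these pairs proves (b):
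\[
P(\ell'_y=0\text{ for all }y\in S)\le\binom{3^d}{2}^{|S|}p^{2|S|}\le(p/2)^{|S|}.
\]

The induction hypothesis now gives $J$ with $P(\ell'_y\ne J)\le p$ for all $y$. If $x\in C_y$, then $\ell_x\ne0$ and $\ell'_y=J$ together imply $\ell_x=J$. Hence
\[
P(\ell_x\ne J)\le P(\ell_x=0)+P(\ell'_y\ne J)\le2p.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{T:main} and Corollary~\ref{C:coex}}
It remains to color each block by its type.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Write $p=\pp_\beta(\BB)$. The bound $\mu(\BB)\le p$ is Lemma~\ref{L:infinite} with $S=\{0\}$. By hypothesis (1), we may define $\ell_x=i$ on $\GG^i_x$ and $\ell_x=0$ on $\BB_x$. By hypothesis (2) and Lemma~\ref{L:infinite}, under $\mu$ this is a $p$-coloring of every cube $V_{3^k}$.

Given $N$, choose $k$ with $3^k\ge mN$ and take $J$ from Lemma~\ref{L:block}. Since $R_N(\GG^i)$ is the fraction of sites $x\in V_N$ with $\ell_{mx}=i$, we have
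\[
E_\mu\Bigl[\max_iR_N(\GG^i)\Bigr]\ge N^{-d}\sum_{x\in V_N}\mu(\ell_{mx}=J)\ge1-2p.
\]
As $N\to\infty$, the left-hand side tends to $\max_i\rho_\mu(\GG^i)$ by the ergodic theorem and bounded convergence. This proves \eqref{E:main}. The remaining assertions follow because the densities of $\BB,\GG^1,\dots,\GG^r$ add up to one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:coex}]
We use three standard facts \cite[Chapters~4, 5 and~14]{G}. First, $mB$-shift invariant Gibbs states exist at every $\beta$. Second, each of them is a mixture of $mB$-shift ergodic Gibbs states. Third, if $\beta_n'\to\beta$ and $\mu_n\in\frakG_{\beta_n'}$, then a subsequence of $(\mu_n)$ converges on all local events to an element of $\frakG_\beta$.

Let $I_j$ be the set of $\beta\in[\beta_1,\beta_2]$ at which some $mB$-shift invariant Gibbs state gives $\GG^j$ probability at least $1-\epsilon$. The sets $I_1$ and $I_2$ are closed, and by Theorem~\ref{T:main} they cover $[\beta_1,\beta_2]$. Lemma~\ref{L:infinite} with $S=\{0\}$ gives $\beta_1\notin I_2$ and $\beta_2\notin I_1$. As the interval is connected, $I_1$ and $I_2$ share a point $\beta_{\mathrm t}\in(\beta_1,\beta_2)$. Suitable ergodic components of the two states at $\beta_{\mathrm t}$ serve as $\mu_1$ and $\mu_2$. They are distinct because $\epsilon<1/2$.
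\end{proof}

\section{Applications}
\label{sec4}
\noindent
Theorem~\ref{T:main} can replace \cite[Theorem~2.5]{BK} in the applications given there. (We do not consider the separate extension to unbounded interactions in \cite[Sect.~4.5]{BK}.) Here is one example for each placement, both with $B=1$.

\subsection{Potts model}
In the nearest-neighbor $q$-state Potts model, take as good events the $q$ constant configurations on $\Lambda_1$ and the event that no two neighbors in $\Lambda_1$ agree. These events are symmetric and satisfy (1) and (2). The estimates of Koteck\'y and Shlosman \cite{KS}, recalled in \cite[Sect.~4.1]{BK}, show that $p_q:=\sup_\beta\pp_\beta(\BB)\to0$ as $q\to\infty$. Once $p_q\le9^{-d}$, case (T) applies at all temperatures. In every shift-ergodic Gibbs state, the probability that two given neighboring spins agree therefore lies outside the interval $(2p_q,1-2p_q)$.

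\subsection{Ising antiferromagnet}
\label{sec4.2}
Let the spins be uniform on $\{-1,1\}$, with formal Hamiltonian $\sum_{\langle x,y\rangle}\1_{\{s_x=s_y\}}$. This nearest-neighbor model is reflection positive in planes of sites. Let $\GG^\pm$ be the event that $s_y=\pm(-1)^{y_1+\dots+y_d}$ for all $y\in\Lambda_1$. Then $\theta_x(\GG^\pm)$ prescribes the same formula on $\Lambda_1+x$, so (1) and (2) hold in case (R). Every bad block contains a bond with equal spins, and each bond lies in $2^{d-1}$ blocks. Since the torus partition function is at least $2^{-L^d}$, we get
\[
\pp_\beta(\BB)\le2\exp\bigl(-2^{1-d}\beta\bigr).
\]
For large $\beta$, each $2$-shift ergodic Gibbs state is thus dominated by one of the two staggered patterns.

The printed hypotheses of \cite[Theorem~2.5]{BK} also hold here for large $\beta$. However, each of $\GG^\pm$ is disjoint from its own translate by a unit vector. Every $1$-shift ergodic Gibbs state, and such states exist, therefore has $\rho_\mu(\GG^\pm)\le1/2$, and neither pattern dominates. So for events that are not symmetric, the period $2B$ in case (R) cannot in general be reduced to $B$.

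\end{document}
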